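\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cD}{\mathcal D}
\newcommand{\LoB}{\mathcal Lie^{\diamond}\mathcal B}
\newcommand{\RGra}{\mathcal{RG}ra}
\newcommand{\Cyc}{\mathit{Cyc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Goldman--Turaev representation is faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
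We determine all universal identities between the Goldman bracket and the Turaev cobracket in characteristic zero. On any connected oriented surface with non-abelian fundamental group, for instance on a single pair of pants, every such identity follows from the axioms of an involutive Lie bialgebra. More precisely, given $m$ and $E$, we construct $m$ loops which separate all operations with $m$ inputs built from at most $E$ brackets and cobrackets.

We deduce that the necklace Lie bialgebra on two letters satisfies no further identities either.

We also find the exact number of linearly independent unary operations on loops built from $g$ brackets and $g$ cobrackets. It is zero for $g=1,2,3$ and is asymptotic to $g!/(eg)$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Goldman \cite{Go} defined a Lie bracket on the span of the free homotopy classes of loops in an oriented surface by resolving the intersections of two loops. Turaev \cite{Tu} resolved the self-intersections of one loop, obtained a cobracket, and proved that the two operations form a Lie bialgebra in the sense of Drinfeld \cite{D}. More than a decade later Chas \cite{Ch} found one more identity, \emph{involutivity}: the cobracket followed by the bracket is zero. The same list of identities holds in string topology \cite{CS} and for the necklaces of a quiver \cite{Sch}, and it now serves as the definition of an involutive Lie bialgebra.

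\smallskip

Is the list complete? The identities of a surface $\Sigma$ form the kernel of the representation of the prop $\LoB$ of involutive Lie bialgebras in the Goldman--Turaev space $\fg(\Sigma)$, so the problem is to compute this kernel. Much is known about what $\fg(\Sigma)$ says on intersections of curves \cite{Ch,CK}, about its formality \cite{Ma,AKKN}, and about cutting $\Sigma$ along a curve \cite{AR}. To our knowledge the kernel has not been determined for any surface with non-abelian fundamental group.

The closest earlier work is that of Merkulov and Willwacher \cite{MW}. They construct a morphism from $\LoB$ to a prop $\RGra$ of ribbon graphs, which acts on spaces of cyclic words. Their introduction describes this morphism as injective. We do not know a published proof, and we supply one in \S\ref{sec:ribbon}. Injectivity does not by itself answer the question for a surface. An individual ribbon graph does not act on homotopy classes of loops, and the evident way to detect it on cyclic words uses an alphabet that grows with the graph.

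\smallskip

In Section 2 we prove that the kernel is zero if and only if $\pi_1\Sigma$ is non-abelian. The starting point is an idea from the proof by Campos, Merkulov and Willwacher \cite{CMW} that $\LoB$ is Koszul. If the iterated cobrackets of an operation are evaluated on a word $x_1x_2\cdots x_k$ by deconcatenation, then involutivity turns into the relations $[x_p,x_{p+1}]=0$ between neighbouring letters. They use this to compute cohomology. We realize the letters $x_p$ as actual loops.

This takes two steps. First, we build chord diagrams on which the cobrackets of an operation have no choice but to deconcatenate. A planarity argument shows that this works once neighbouring letters are not joined by chords, and that is exactly the restriction which involutivity imposes anyway. Second, we plant an arbitrary chord diagram in a fixed pair of pants, using curves carried by the Lorenz template. These curves have many unwanted crossings, which we discard by means of a quantity that decreases under smoothing.

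\smallskip

In Section 3 we pass to necklace Lie bialgebras and show that two letters already give a faithful representation. In Section 4 we combine our theorem with the Koszulness theorem of \cite{CMW} to count operations on loops.

\medskip

{\bf Some notation}. The ground field $\K$ has characteristic zero. For a prop $\mathcal P$, the space $\mathcal P(m,n)$ consists of the operations with $m$ inputs and $n$ outputs. A representation of $\mathcal P$ is \emph{faithful} if it is injective on every $\mathcal P(m,n)$. Surfaces are connected and oriented; they may have boundary and need not be compact. An expression in a set of letters is \emph{multilinear} if each letter occurs exactly once in each term.

\section{\bf Faithfulness of the Goldman--Turaev representation}

\subsection{Involutive Lie bialgebras}\label{sec:examples}
A Lie bialgebra is a vector space $V$ with a Lie bracket and a Lie cobracket $\delta\colon V\to V\ot V$ such that
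\begin{equation}\label{eq:cocycle}
\delta[x,y]=x\cdot\delta y-y\cdot\delta x ,
\end{equation}
where the dot is the adjoint action. It is \emph{involutive} if $[\ ,\ ]\circ\delta=0$. We need two examples.

\subsubsection*{\bf Loops}
Let $\fg(\Sigma)$ be spanned by the free homotopy classes of loops in a surface $\Sigma$, with the trivial class set to zero. Represent classes by loops in general position. The bracket of two loops is the sum, over their intersection points, of the loop obtained by the oriented smoothing of that point, taken with the sign of the intersection. The cobracket of a loop is the sum, over its double points, of $\alpha'\ot\alpha''-\alpha''\ot\alpha'$. Here $\alpha',\alpha''$ are the two loops produced by the smoothing, ordered by the orientation of $\Sigma$. This is an involutive Lie bialgebra \cite{Go,Tu,Ch}, and oriented embeddings of surfaces induce morphisms.

\subsubsection*{\bf Cyclic words}
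Let $W$ be a vector space with a skew-symmetric form $\omega$, and let $\Cyc(W)$ be the span of the cyclic words in $W$. The bracket of two words is the sum of $\omega(x,y)\,UV$ over all ways of writing them as $xU$ and $yV$ with $x,y$ letters. The cobracket of a word is the sum of $\omega(x,y)\,U\ot V$ over all ways of writing it as $xUyV$. This \emph{necklace Lie bialgebra} is also involutive \cite{Sch,MW}.

\subsection{The prop of involutive Lie bialgebras}
Let $\LoB$ be the prop generated by a bracket and a cobracket subject to the above axioms. A \emph{monomial} is a composite of brackets, cobrackets and permutations. Its \emph{order} is the number of brackets and cobrackets in it. The relations are homogeneous, so $\LoB$ is graded by order.

Call a monomial \emph{normal} if it has the form $L\circ C$, where $C\colon V^{\ot m}\to V^{\ot N}$ contains no brackets and $L\colon V^{\ot N}\to V^{\ot n}$ contains no cobrackets. We call $N$ its \emph{width}. Its order is $2N-m-n$. The following fact is standard, see \cite{EE}.

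\begin{lemma}\label{lem:normal}
The prop $\LoB$ is spanned by normal monomials.
\end{lemma}

\begin{proof}
If the output of a bracket enters a cobracket, apply \eqref{eq:cocycle}. In each resulting term the number of directed paths from the inputs to the outputs is smaller than before, so the process stops.
\end{proof}

\subsection{Auxiliary Lie algebras}
Let $\nu=(\nu_1,\dots,\nu_m)$ be positive integers with sum $N$, and put
\[
X_\nu=\{x_{i,p}: 1\le i\le m,\ 1\le p\le \nu_i\}.
\]
We call $x_{i,p}$ and $x_{i,p+1}$ \emph{neighbours}. Let $\ff_\nu$ be the free Lie algebra on $X_\nu$, and let $\fa_\nu$ be its quotient by the brackets of neighbours. These are the Lie algebras used in \cite{CMW}.

The non-empty linear words in $X_\nu$ span a Lie coalgebra, with
\begin{equation}\label{eq:decon}
\delta(w)=\sum_{w=w'w''}(w'\ot w''-w''\ot w').
\end{equation}
Put $w_i=x_{i,1}x_{i,2}\cdots x_{i,\nu_i}$, and let $\Phi=L\circ C$ be a normal monomial of width $N$ with $m$ inputs and $n$ outputs. Then $C(w_1\ot\dots\ot w_m)$ is a combination of tensors of single letters. It is zero unless $C$ splits its $i$-th input into exactly $\nu_i$ factors for every $i$. We obtain a multilinear element
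\[
\ev_\nu(\Phi):=L\bigl(C(w_1\ot\dots\ot w_m)\bigr)\in \ff_\nu^{\ot n}.
\]

The next statement is implicit in the proof of the main theorem of \cite{CMW}. We give a direct argument.

\begin{proposition}\label{prop:ev}
Let $f$ be a formal linear combination of normal monomials of width $N$ with $m$ inputs and $n$ outputs. If $\ev_\nu(f)$ vanishes in $\fa_\nu^{\ot n}$ for all $\nu$, then $f=0$ in $\LoB$.
\end{proposition}

\begin{proof}
\emph{Step 1: Recovering an operation from its values}. Turning trees upside down identifies the operations $V\to V^{\ot k}$ of a Lie coalgebra with the multilinear Lie polynomials in letters $t_1,\dots,t_k$, which label the outputs. Let $\delta^{(k)}$ correspond to $[\dots[[t_1,t_2],t_3],\dots,t_k]$. A multilinear element $P\in\ff_\nu^{\ot n}$ is an operation of Lie algebras with inputs labelled by $X_\nu$. Define
\[
r_\nu(P):=\frac{1}{\nu_1\cdots\nu_m}\,P\circ\bigl(\delta^{(\nu_1)}\ot\dots\ot\delta^{(\nu_m)}\bigr)\in\LoB(m,n),
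\]
where the $p$-th output of $\delta^{(\nu_i)}$ enters the input $x_{i,p}$. We claim that
\begin{equation}\label{eq:inverse}
f=\sum_\nu r_\nu(\ev_\nu f)\quad\text{in }\LoB .
\end{equation}

Let $C'$ be an iterated cobracket with $k$ outputs. Expand the corresponding Lie monomial in the free associative algebra as $\sum_{\tau\in\bS_k} c_\tau\, t_{\tau(1)}\cdots t_{\tau(k)}$. By induction on $k$ and \eqref{eq:decon}, $C'(x_1\cdots x_k)$ is the sum over $\tau$ of $c_\tau$ times the tensor which has $x_p$ in place $\tau(p)$. Substituting the $p$-th output of $\delta^{(k)}$ for $x_p$ therefore gives the operation
\[
\sum_\tau c_\tau\,[\dots[t_{\tau(1)},t_{\tau(2)}],\dots,t_{\tau(k)}].
\]
This equals $kC'$ by the Dynkin--Specht--Wever theorem \cite{R}. Applying this to each input of each monomial of $f$ proves \eqref{eq:inverse}.

\smallskip

\emph{Step 2: Commuting neighbours}. A multilinear element which vanishes in $\fa_\nu^{\ot n}$ is a combination of tensors $P$ of Lie monomials, each $P$ containing some $[x_{i,p},x_{i,p+1}]$ as a sub-bracket. Such a $P$ is skew-symmetric in these two letters. So in $r_\nu(P)$ we may skew-symmetrize $\delta^{(\nu_i)}$ in its outputs $p$ and $p+1$. For $p=1$ these two outputs already leave a common cobracket. For $p>1$ they do so after skew-symmetrization, because
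\[
[[u,t_p],t_{p+1}]-[[u,t_{p+1}],t_p]=[u,[t_p,t_{p+1}]].
\]
They also enter a common bracket of $P$. Hence $r_\nu(P)=0$ by involutivity, and \eqref{eq:inverse} gives $f=0$.
\end{proof}

\subsection{A pairing with forests}
Let $T$ be a tree with oriented edges and vertex set $Y$, and let $P$ be a multilinear Lie monomial in $Y$. Consider the bijections which assign to each sub-bracket $[P',P'']$ of $P$ an edge of $T$ joining a letter of $P'$ to a letter of $P''$. Count each of them with a factor $-1$ for every edge that runs from $P''$ to $P'$, and call the total $\langle P,T\rangle$. This is the configuration pairing of \cite{Si}.

Equivalently, take the polynomial Poisson algebra on pairs of canonical variables $p_e,q_e$ indexed by the edges, with $\{p_e,q_e\}=1$. Then $\langle P,T\rangle$ is the value of $P$ at
\[
y\longmapsto\prod_{e\text{ leaves }y}p_e\prod_{e\text{ enters }y}q_e .
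\]
So the pairing is defined on Lie polynomials, and it kills the relation $[y,y']=0$ if $y$ and $y'$ are not joined in $T$.

\begin{proposition}\label{prop:pairing}
Let $H$ be a graph with vertex set $Y$. Let $\fa(H)$ be the Lie algebra generated by $Y$ in which vertices not joined in $H$ commute. A multilinear element of $\fa(H)$ which pairs to zero with all oriented spanning trees of $H$ is zero.
\end{proposition}

This belongs to the theory of partially commutative Lie algebras \cite{DK}. A short proof is given in Appendix~\ref{app:pairing}.

An \emph{admissible forest} on $X_\nu$ is a list $T=(T_1,\dots,T_n)$ of oriented trees whose vertex sets partition $X_\nu$, such that no edge joins two neighbours. For a multilinear tensor of Lie monomials, put $\langle P_1\ot\dots\ot P_n,T\rangle=\prod_j\langle P_j,T_j\rangle$ if the letters of $P_j$ are the vertices of $T_j$ for every $j$, and put it equal to zero otherwise.

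\begin{corollary}\label{cor:forest}
If $f$ is as in Proposition~\ref{prop:ev} and $f\neq0$ in $\LoB$, then $\langle\ev_\nu f,T\rangle\ne0$ for some $\nu$ and some admissible forest $T$ on $X_\nu$.
\end{corollary}

\begin{proof}
Choose $\nu$ such that $\ev_\nu f\neq0$ in $\fa_\nu^{\ot n}$. The multilinear part of $\fa_\nu^{\ot n}$ is the direct sum, over the ordered partitions $(Y_1,\dots,Y_n)$ of $X_\nu$, of the tensor products of the multilinear parts of the algebras $\fa(H_j)$. Here $H_j$ is the graph on $Y_j$ which joins all pairs except neighbours. Apply Proposition~\ref{prop:pairing} to each factor.
\end{proof}

\subsection{Auxiliary chord diagrams}
A \emph{chord diagram} $\cD$ consists of $m$ numbered oriented circles and finitely many oriented chords with distinct endpoints. A chord may join different circles. We write $e^+$ for the tail of a chord $e$ and $e^-$ for its head. To \emph{smooth} $e$, we cut at $e^+$ and $e^-$, reglue in the other orientation-preserving way, and erase $e$.

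A \emph{state} $(S,\beta)$ is a set $S$ of chords together with a numbering $\beta$ of the circles obtained by smoothing all chords of $S$. Brackets and cobrackets act on the span of the states by the following rules.
\begin{itemize}
\item[(B)] The bracket of two circles is the sum of the smoothings of the chords joining them. The sign is $+$ if the chord runs from the first circle to the second, and $-$ otherwise.
\item[(C)] The cobracket of a circle is the sum, over the chords with both ends on it, of $c'\ot c''-c''\ot c'$. Here $c'$ and $c''$ are the two circles produced by the smoothing, and $c'$ comes from the arc leading from the tail to the head.
\end{itemize}
Apply the successive operations of a monomial $\Phi$ to the state in which nothing is smoothed, and let $c_\Phi(S,\beta)$ be the coefficient of $(S,\beta)$ in the result. It is zero unless the cardinality of $S$ is the order of $\Phi$, and it does not change if chords outside $S$ are erased. We extend $c_\Phi$ linearly to formal combinations of monomials.

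Given an admissible forest $T$ on $X_\nu$, we define a diagram $\cD(\nu,T)$. Its chords are the $N-n$ edges of $T$ and $N-m$ further chords $s_{i,p}$, $1\le p<\nu_i$, which we call \emph{rungs}. Let $B_{i,p}$ be a list, in any order, of the ends of the edges of $T$ at the vertex $x_{i,p}$. Along the $i$-th circle the ends of chords are placed in the cyclic order
\begin{equation}\label{eq:ladder}
B_{i,1}\;s_{i,1}^-\;B_{i,2}\;s_{i,2}^-\;\cdots\;s_{i,\nu_i-1}^-\;B_{i,\nu_i}\;\;s_{i,\nu_i-1}^+\cdots s_{i,2}^+\;s_{i,1}^+ .
\end{equation}
Smoothing the rungs gives one circle for each letter of $X_\nu$. Smoothing the remaining chords then gives one circle for each tree $T_j$. Let $(S_T,\beta_T)$ be this final state, with its circles numbered by $j$.

Call a set of chords \emph{planar} if each of them has both ends on one circle, and no two of them have alternating ends.

\begin{lemma}\label{lem:planar}
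The only planar set of $N-m$ chords in $\cD(\nu,T)$ is the set of rungs.
\end{lemma}

\begin{proof}
Let $S$ be a planar set containing at least one edge of $T$. Fix $i$. To an edge in $S$ joining $x_{i,p}$ and $x_{i,q}$, $p<q$, assign the real interval $[p,q]$. By \eqref{eq:ladder} this edge crosses the rungs $s_{i,p},\dots,s_{i,q-1}$.

Let $[p_0,q_0]$ be a connected component of the union of these intervals. It excludes $q_0-p_0$ rungs from $S$. The edges of $S$ lying over it form a forest on $q_0-p_0+1$ vertices. So there are at most $q_0-p_0$ of them, with equality only if they form a spanning tree.

Suppose that they do, and choose among them an edge $e$, with interval $[p,q]$, of minimal length. Since $T$ is admissible, $q\ge p+2$. Some edge $e'$ of the spanning tree has an end at $x_{i,p+1}$. If the other end of $e'$ lies outside $[p,q]$, then $e'$ crosses $e$. If it lies in $[p,q]$, then $e'$ is shorter than $e$. Both are impossible.

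Thus every component excludes more rungs than it contributes edges, and $S$ has fewer than $N-m$ elements.
\end{proof}

\begin{proposition}\label{prop:chords}
Let $\Phi$ be a normal monomial of width $N$ with $m$ inputs and $n$ outputs. In the diagram $\cD(\nu,T)$ one has
\[
c_\Phi(S_T,\beta_T)=\langle\ev_\nu\Phi,T\rangle .
\]
\end{proposition}

\begin{proof}
Write $\Phi=L\circ C$. Once a cobracket has smoothed a chord, every chord that crossed it joins two different circles and is unavailable to later cobrackets. So the $N-m$ chords smoothed in any term of $C$ form a planar set. By Lemma~\ref{lem:planar} they are the rungs.

Associate the circle \eqref{eq:ladder} with the word $w_i$. Smoothing $s_{i,p}$ produces two circles of the same shape, associated with $x_{i,1}\cdots x_{i,p}$ and $x_{i,p+1}\cdots x_{i,\nu_i}$. The first of them comes from the arc leading from the tail to the head. Hence, as long as only rungs are used, rule (C) is formula \eqref{eq:decon}. The result of applying $C$ is therefore $C(w_1\ot\dots\ot w_m)$, with each letter replaced by its circle.

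The chords which remain are the edges of $T$. By rule (B), a term of $L$ assigns to each bracket an edge joining its two arguments, with the sign used in the definition of the pairing. The term ends in the state $(S_T,\beta_T)$ exactly when its $j$-th output is made of the vertices of $T_j$ for every $j$.
\end{proof}

\subsection{An auxiliary Lie bialgebra}
Take a rectangle $R$. Attach an untwisted band $a$ leading from the left half of its bottom side, around the left of $R$, to the left half of its top side. Attach a band $b$ in the same way on the right. The result is a pair of pants $\Pi$. Its fundamental group is free on $a$ and $b$, and its boundary curves are $a$, $b$ and $ab^{-1}$. Non-empty cyclic words in $a,b$, with no inverses, will be called \emph{positive words}. They are the curves carried by the Lorenz template \cite{BW}.

We encode a tuple of positive words by a finite set $I$ of positions, a labelling $\lambda\colon I\to\{a,b\}$, and a successor permutation $\sigma$ of $I$ whose cycles are the words. Put
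\[
F_k(p)=\lambda(\sigma p)\,\lambda(\sigma^2p)\cdots\lambda(\sigma^kp).
\]
An ordered pair $(i,j)$ of positions is a \emph{crossing of depth $s$} if, for some word $u$ of length $s\geq 0$,
\[
\lambda(i)=a,\qquad F_{s+1}(i)=ub,\qquad \lambda(j)=b,\qquad F_{s+1}(j)=ua .
\]
We regard it as a chord with its tail just after the letter $i$ and its head just after the letter $j$. Smoothing this chord replaces $\sigma$ by $\sigma'=\sigma\circ(i\,j)$.

The following is a special case of the combinatorial description of $\fg(\Sigma)$ in \cite{Ch}.

\begin{lemma}\label{lem:lorenz}
Positive words span a Lie sub-bialgebra of $\fg(\Pi)$. Up to an overall sign for each of the two operations, its bracket and cobracket are given by rules {\rm(B)} and {\rm(C)}, the chords being the crossings of the words to which the operation is applied.
\end{lemma}

\begin{proof}
Assume first that the words are distinct and are not proper powers. Then the infinite sequences $F_\infty(p)$ are pairwise distinct. Draw a strand for each position $p$ in the band $\lambda(p)$, and order the strands of each band from left to right by the lexicographic order of $F_\infty(p)$, with $a<b$. Inside $R$, join the end of strand $p$ to the beginning of strand $\sigma p$ by a segment, avoiding triple points.

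On the top side of $R$ these segments are ordered by the pair $(\lambda(p),F_\infty(p))$. On the bottom side they are ordered by $F_\infty(p)$. So two of them meet exactly when their positions form a crossing $(i,j)$. All these intersections have the same sign, since $i$ passes from the left of $j$ to its right. This gives the formulas.

In general, draw the powers of a given primitive word as parallel cables of its curve. The intersections in $R$ still correspond to crossings. Closing up the cable of a power $w^k$ requires $k-1$ further double points. They contribute $\pm\sum_{t=1}^{k-1}(w^t\ot w^{k-t}-w^{k-t}\ot w^t)=0$ to the cobracket.
\end{proof}

The two overall signs multiply all monomials of given arity and order by the same factor, and we ignore them. Note that the crossings have to be recomputed after each smoothing. To control this, define
\[
\kappa_r=\#\{p\in I:\lambda(p)\ne\lambda(\sigma^{r+1}p)\},\qquad r\ge0 .
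\]
These numbers depend only on the tuple of cyclic words.

\begin{lemma}\label{lem:depth}
Smooth a crossing $(i,j)$ of depth $s$, and denote the new data by primes. Then:
\begin{itemize}
\item[(i)] $F'_k=F_k$ for $k\le s$, and $F'_{s+1}=F_{s+1}\circ(i\,j)$;
\item[(ii)] $\kappa'_r=\kappa_r$ for $r<s$, and $\kappa'_s=\kappa_s-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=(i\,j)$. If $F'_{k-1}=F_{k-1}$, then
\[
F'_k(p)=\lambda(\sigma\tau p)\,F_{k-1}(\sigma\tau p)=F_k(\tau p).
\]
For $k\le s$ we have $F_k(i)=F_k(j)$, so the right side is $F_k(p)$. This proves (i) by induction.

The number $\kappa_r$ compares $\lambda(p)$ with the last letter of $F_{r+1}(p)$. So it is unchanged for $r<s$. For $r=s$ only the positions $i$ and $j$ are affected, and at both of them a disagreement becomes an agreement.
\end{proof}

\begin{lemma}\label{lem:coding}
For every chord diagram $\cD$ there are an integer $\ell\ge3$, positive words $v_1,\dots,v_m$, and pairwise distinct positions $i_e,j_e$ indexed by the chords, with the following properties.
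\begin{itemize}
\item[(i)] These positions lie on the words in the same cyclic order as the ends $e^+,e^-$ on the circles of $\cD$. Consecutive ones are at least $\ell$ steps apart, and each word has length at least $\ell$.
\item[(ii)] Each $(i_e,j_e)$ is a crossing of depth $\ell$.
\item[(iii)] If $p\ne q$ and $F_\ell(p)=F_\ell(q)$, then $\{p,q\}=\{i_e,j_e\}$ for some $e$.
\end{itemize}
\end{lemma}

The words are constructed in Appendix~\ref{app:coding}. Fix such a choice. For a set $S$ of chords, the cycles of
\[
\sigma_S=\sigma\circ\prod_{e\in S}(i_e\,j_e)
\]
correspond, by (i), to the circles obtained by smoothing $S$ in $\cD$. So a state $(S,\beta)$ defines a tensor $z(S,\beta)$ of positive words.

\begin{proposition}\label{prop:transfer}
Each factor of $z(S,\beta)$ contains both letters $a$ and $b$. For every monomial $\Phi$, the coefficient of $z(S,\beta)$ in $\Phi(v_1\ot\dots\ot v_m)$ equals $c_\Phi(S,\beta)$.
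\end{proposition}

\begin{proof}
Call a crossing \emph{deep} if its depth is at least $\ell$.

\smallskip

\emph{Step 1: The deep crossings of $\sigma_S$}. We claim that for $\sigma_S$ the function $F_\ell$ is the original one, and that $F_{\ell+1}$ differs from the original one only by exchanging its values at $i_e$ and $j_e$ for $e\in S$. Suppose this holds for $S$. Then $(i_e,j_e)$ is still a crossing of depth $\ell$ for $e\notin S$, so Lemma~\ref{lem:depth}(i) gives the claim for $S\cup\{e\}$.

For $e\in S$ the pair $(i_e,j_e)$ is no longer a crossing, since the last letters have been exchanged. By Lemma~\ref{lem:coding}(iii), the deep crossings of $\sigma_S$ are therefore exactly the pairs $(i_e,j_e)$ with $e\notin S$. Moreover, by Lemma~\ref{lem:depth}(ii), $\sigma_S$ and $\sigma$ have the same numbers $\kappa_0,\dots,\kappa_{\ell-1}$.

\smallskip

\emph{Step 2: The tensor $z(S,\beta)$ determines the state}. The words $\lambda(p)F_\ell(p)$, $p\in I$, are pairwise distinct and do not depend on $S$. So each of them occurs exactly once in $z(S,\beta)$, read periodically, and we can tell which factor contains the position $p$. The letter following $\lambda(i_e)F_\ell(i_e)$ tells whether $e\in S$. Thus both $S$ and $\beta$ are determined.

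Each cycle of $\sigma_S$ has at least $\ell\ge3$ positions, and $F_\ell$ takes each value at most twice. So no cycle is a power of a single letter.

\smallskip

\emph{Step 3: The other crossings do not contribute}. By Lemma~\ref{lem:lorenz}, $\Phi(v_1\ot\dots\ot v_m)$ is a signed sum over sequences of smoothings. Suppose that the smallest depth $s$ occurring in a sequence is less than $\ell$. By Lemma~\ref{lem:depth}(ii), no step of the sequence increases $\kappa_s$ and at least one step decreases it. By Step 1 the sequence cannot end in $z(S,\beta)$.

The remaining sequences use only deep crossings. By Step 1 they are the sequences of chords of $\cD$ prescribed by rules (B) and (C), with the same signs and numberings. Step 2 now identifies the coefficients.
\end{proof}

\subsection{Identities of a surface}

\begin{maintheorem}\label{thm:main}
Let $\Sigma$ be a surface with non-abelian fundamental group. For all $m\ge1$ and $E\ge0$ there are loops $\alpha_1,\dots,\alpha_m$ in $\Sigma$ such that
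\[
f(\alpha_1\ot\dots\ot\alpha_m)\ne0\quad\text{in }\fg(\Sigma)^{\ot n}
\]
for every $n$ and every non-zero $f\in\LoB(m,n)$ of order at most $E$. In particular, the representation of $\LoB$ in $\fg(\Sigma)$ is faithful.
\end{maintheorem}

\begin{proof}
\emph{Step 1: The pair of pants}. There are finitely many diagrams $\cD(\nu,T)$ with $m$ circles and at most $E$ chords. Concatenate them circle by circle into one diagram $\cD$, so that each of them is obtained from $\cD$ by erasing chords. Let $v_1,\dots,v_m$ be the words provided for $\cD$ by Lemma~\ref{lem:coding}.

By Lemma~\ref{lem:normal}, write $f=\sum_N f_N$, where $f_N$ is a combination of normal monomials of width $N$ and of order at most $E$. Choose $N$ with $f_N\neq0$ in $\LoB$. Corollary~\ref{cor:forest} gives $\nu$ and $T$ with $\langle\ev_\nu f_N,T\rangle\ne0$.

Regard $(S_T,\beta_T)$ as a state of $\cD$. It has $2N-m-n$ chords, so monomials of other widths do not contribute to it. By Propositions~\ref{prop:chords} and~\ref{prop:transfer}, the coefficient of $z(S_T,\beta_T)$ in $f(v_1\ot\dots\ot v_m)$ equals $\langle\ev_\nu f_N,T\rangle$, which is not zero.

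\smallskip

\emph{Step 2: An arbitrary surface}. Since $\pi_1\Sigma$ is non-abelian, $\Sigma$ contains a compact $\pi_1$-injective subsurface of negative Euler characteristic. A piece of a pants decomposition of it, slightly shrunk, gives an oriented $\pi_1$-injective embedding of $\Pi$ in the interior of $\Sigma$. Let $\alpha_i$ be the image of $v_i$. Then $f(\alpha_1\ot\dots\ot\alpha_m)$ is the image of $f(v_1\ot\dots\ot v_m)$.

Suppose that $x,y\in\pi_1\Pi$ are conjugate in $\pi_1\Sigma$ but not in $\pi_1\Pi$. Consider the Bass--Serre tree of the decomposition of $\Sigma$ along $\partial\Pi$ \cite{Se}. The element $x$ fixes the vertex with stabilizer $\pi_1\Pi$ and also a second vertex. So it fixes an edge at the first one, which means that $x$ is conjugate in $\pi_1\Pi$ to a power of $a$, $b$ or $ab^{-1}$.

A positive word containing both letters is not of this kind. Hence each factor of $z(S_T,\beta_T)$ remains non-trivial in $\Sigma$ and is not identified there with any other class from $\Pi$. The coefficient found in Step 1 survives.
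\end{proof}

\begin{remark}
The hypothesis on $\Sigma$ is necessary. If $\pi_1\Sigma$ is abelian, then every loop is homotopic to a power of a simple loop, and the cobracket of $\fg(\Sigma)$ vanishes identically.
\end{remark}

\section{\bf Necklace Lie bialgebras and ribbon graphs}

\subsection{The prop of ribbon graphs}\label{sec:ribbon}
It is shown in \cite{MW} that the representation of $\LoB$ in $\Cyc(W)$ factors through a morphism $\LoB\to\RGra$ which does not depend on $W$. The following statement appears in the introduction of that paper.

\begin{corollary}
The morphism $\LoB\to\RGra$ is injective.
\end{corollary}

\begin{proof}
Read a chord diagram as a tuple of cyclic words. Use letters $e^\pm$ with $\omega(e^+,e^-)=1$ for the ends of the chords, and one further letter for each arc, with no other pairings among these letters. Rules (B) and (C) become the operations of \S\ref{sec:examples}, and distinct states become distinct tensors of words. By Corollary~\ref{cor:forest} and Proposition~\ref{prop:chords}, every non-zero element of $\LoB$ acts non-trivially on some $\Cyc(W)$.
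\end{proof}

\subsection{Two letters suffice}
Let $\Sigma$ be compact with non-empty boundary. We use the formality theorem of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}; for genus zero see also Massuyeau \cite{Ma}. The space $\fg(\Sigma)$ carries a decreasing filtration, which defines the same topology as the images of the powers of the augmentation ideal $J\subset\K\pi_1\Sigma$. The theorem says that the completions of $\fg(\Sigma)$ and of its associated graded $\gr\,\fg(\Sigma)$ are isomorphic topological Lie bialgebras. For a torus with one hole, $\gr\,\fg(\Sigma)$ is the quotient of $\Cyc(\K^2)$, with the standard symplectic form, by the empty word.

\begin{theorem}
If $\Sigma$ is compact with non-empty boundary and $\chi(\Sigma)<0$, then $\gr\,\fg(\Sigma)$ is a faithful representation of $\LoB$. The same holds for $\Cyc(W)$ whenever $\omega\neq0$.
\end{theorem}

\begin{proof}
We first recall why $\fg(\Sigma)$ embeds in its completion. We may assume that $\K$ is algebraically closed. Suppose that $\sum c_\gamma\gamma$ lies in every term of the filtration. Then $x=\sum c_\gamma(\gamma-1)$ lies in the image of every $J^k$ in the span of all conjugacy classes.

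Let $\rho$ be a finite-dimensional representation of the free group $\pi_1\Sigma$. Define a representation $\rho_t$ over $\K[[t]]$ by sending each free generator $y$ to $1+t(\rho(y)-1)$. The trace of $\rho_t(x)$ is divisible by every power of $t$, so it is zero. It is also a rational function of $t$ which is regular at $t=1$, so $\mathrm{tr}\,\rho(x)=0$. Free groups are conjugacy separable \cite{LS}, so the classes $\gamma$ and $1$ remain distinct in some finite quotient. The characters of that quotient span its class functions, and hence all $c_\gamma$ vanish.

It follows that every finite-dimensional subspace of $\fg(\Sigma)$ embeds in the quotient by some term of the filtration. So $\fg(\Sigma)^{\ot n}$ embeds in the completed tensor power.

An operation which vanishes on $\gr\,\fg(\Sigma)$ vanishes on its completion by continuity. By formality it vanishes on the completion of $\fg(\Sigma)$, and therefore on $\fg(\Sigma)$. It is zero by Theorem~\ref{thm:main}. Finally, if $\omega\ne0$ then $\Cyc(W)$ contains $\Cyc(\K^2)$, which has a faithful quotient.
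\end{proof}

\section{\bf Counting operations on loops}

\subsection{Unary operations}
By Theorem~\ref{thm:main}, the operations on loops generated by the bracket and the cobracket can be counted inside $\LoB$. We do this for operations with one input and one output.

Let $\Sigma$ have non-abelian fundamental group. Let $d_g$ be the dimension of the space of endomorphisms of $\fg(\Sigma)$ spanned by the monomials with $g$ brackets and $g$ cobrackets. We write $\mu$ for the M\"obius function.

\begin{theorem}
The numbers $d_g$ do not depend on $\Sigma$, and
\begin{equation}\label{eq:series}
\sum_{g\ge0}d_g\,t^{g+1}=\sum_{k,r\ge1}\mu(k)^2\,\frac{(r-1)!\,k^{r-2}}{r}\,\bigl(t^k-t^{2k}\bigr)^r .
\end{equation}
In particular $d_0,d_1,\dots,d_7$ are $1,0,0,0,1,5,25,166$, and $d_g\sim g!/(eg)$ as $g\to\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $d_g$ is the dimension of the part of order $2g$ in $\LoB(1,1)$. We use the following result of \cite[\S2]{CMW}. Adjoin to the prop of Lie bialgebras a square-zero derivation and coderivation $\varepsilon$ of degree $-1$, with $d\varepsilon=[\ ,\ ]\circ\delta$. The resulting dg prop has cohomology $\LoB$, concentrated in degree zero, and its $(1,1)$-component is
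\[
\bigoplus_{N\ge1}\Bigl(\mathcal Lie(N)\ot(\K\oplus\K\varepsilon)^{\ot N}\ot\mathcal Lie(N)\Bigr)_{\bS_N}.
\]
Give $\varepsilon$ order $2$. Then the differential preserves the order, and the terms with $s$ copies of $\varepsilon$ have order $2(N+s-1)$. So $d_g$ is the Euler characteristic of the part with $N+s=g+1$.

The character of $\mathcal Lie(N)$ vanishes except on products of $r$ disjoint cycles of length $k$ with $kr=N$, where it equals $\mu(k)(r-1)!\,k^{r-1}$ \cite{R}. There are $N!/(k^rr!)$ such permutations. Each has supertrace $(1-t^k)^r$ on $(\K\oplus\K\varepsilon)^{\ot N}$, if $\varepsilon$ is weighted by $t$. Averaging over $\bS_N$, multiplying by $t^N$ and summing over $N$ gives \eqref{eq:series}.

Put $h=g+1$. The terms with $k\ge2$ have $r\le h/2$, and they contribute at most $h^2(2h)^{h/2}$ in absolute value to $d_g$. This is negligible compared with $(h-1)!/h$. The terms with $k=1$ contribute
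\[
\frac{(h-1)!}{h}\sum_{0\le s\le h/2}\frac{(-1)^s}{s!}\cdot\frac{h}{h-s}\cdot\prod_{i=0}^{s-1}\frac{h-s-i}{h-1-i}.
\]
The last two factors have product at most $2$, and for fixed $s$ this product tends to $1$. By dominated convergence the sum tends to $e^{-1}$.
\end{proof}

Thus, up to a scalar, the first non-zero unary operation on loops other than the identity is unique, and it resolves eight double points.

\appendix

\section{Proof of Proposition \ref{prop:pairing}}\label{app:pairing}

Fix $y_0\in Y$. The multilinear part of $\fa(H)$ is spanned by the monomials
\[
[\dots[[y_0,y_1],y_2],\dots,y_r],
\]
one for each ordering of $Y$ which starts with $y_0$. An ordering defines an acyclic orientation $O$ of $H$, in which every edge points to its later vertex.

Two orderings defining the same $O$ differ by transpositions of consecutive vertices $y_k,y_{k+1}$, $k\geq1$, which are not joined in $H$. Such a transposition does not change the monomial, which we may therefore call $M_O$. If some $y_k$ with $k\ge1$ is not joined to an earlier vertex, then $M_O=0$. So the multilinear part is spanned by the $M_O$ for which $y_0$ is the only source of $O$. (These orientations are counted in \cite{GZ}.) From now on we consider only such $O$.

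Let $T$ be a spanning tree of $H$, oriented away from $y_0$. By the definition of the pairing, $\langle M_O,T\rangle$ is non-zero only if each $y_k$, $k\ge1$, is joined in $T$ to exactly one earlier vertex. Hence $\langle M_O,T\rangle=1$ if all edges of $T$ are oriented as in $O$, which we write $T\subset O$, and $\langle M_O,T\rangle=0$ otherwise.

Fix a total order on $Y$. For each $O$ define an ordering $y(O)=(y_0,y_1,\dots,y_r)$ recursively: $y_k$ is the smallest unused vertex all of whose incoming edges start in $\{y_0,\dots,y_{k-1}\}$. This ordering defines $O$. Let $T_O\subset O$ be the tree in which the parent of each $y_k$, $k\geq1$, is the last vertex of $y(O)$ that has an edge into $y_k$.

Suppose that $T_O\subset O'$ and $O'\ne O$. Let $k$ be the first place where $y(O)$ and $y(O')=(y'_0,\dots,y'_r)$ differ. The parent of $y'_k$ in $T_O$ precedes $y'_k$ in $y(O')$, so it lies in $\{y_0,\dots,y_{k-1}\}$. By the choice of parents, all edges of $O$ into $y'_k$ start in this set. So $y'_k$ was a candidate at the $k$-th step of the construction of $y(O)$, and $y_k<y'_k$.

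Thus the matrix $\langle M_{O'},T_O\rangle$ is unitriangular with respect to the lexicographic order of the sequences $y(O)$. The proposition follows. \qed

\section{Proof of Lemma \ref{lem:coding}}\label{app:coding}

Choose a word $u_e$ of length $\ell$ for each chord $e$. Choose another word of length $\ell$ for each arc of $\cD$, where a circle without chord ends counts as one arc. Read each circle, replacing each arc by its word, each tail $e^+$ by $a\,u_e\,b$, and each head $e^-$ by $b\,u_e\,a$. Let $i_e$ and $j_e$ be the positions of the first letters of these two blocks. Properties (i) and (ii) hold for any choice of the words.

To obtain (iii), choose all letters of the chosen words independently and uniformly at random. Call them \emph{variables}, and call the outer letters of the blocks \emph{fixed}. A window $F_\ell(p)$ contains at most one fixed letter and contains no variable twice. Let $p\ne q$, and assume that $\{p,q\}$ is not one of the pairs $\{i_e,j_e\}$.

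Suppose first that the windows $F_\ell(p)$ and $F_\ell(q)$ have the same variable in the same place. This variable belongs to some $u_e$, so $\{p,q\}=\{\sigma^hi_e,\sigma^hj_e\}$ with $0<|h|<\ell$. The windows then contain, in the same place, either the first letters of $a\,u_e\,b$ and $b\,u_e\,a$ or their last letters. So they are different.

Otherwise the equality $F_\ell(p)=F_\ell(q)$ imposes at least $\ell-2$ equations, each between two distinct variables. Every variable occurs in at most two of these equations. So at least $(\ell-2)/3$ of them involve pairwise disjoint sets of variables, and the equality has probability at most $2^{-(\ell-2)/3}$.

For fixed $\cD$ the number of pairs $\{p,q\}$ is $O(\ell^2)$. Hence (iii) holds with positive probability when $\ell$ is large. \qed

\end{document}
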